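\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pa}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\title{A reducible characteristic variety from a square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Williamson's theorem that the characteristic
variety of a simple highest weight $\fsl_{12}(\CM)$-module with trivial
infinitesimal character need not be irreducible. The example comes from one
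explicit highest weight vector: the inverse square root of the discriminant
of a quadratic polynomial. The theorem of Kashiwara and Saito is not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=SL_n(\CM)$ and let $B$ be the subgroup of upper triangular matrices.
For $y\in S_n$ let $\LC_y$ be the simple $D$-module on $G/B$ attached to the
Schubert cell $C_y=ByB/B$, and let $m_{x,y}$ be the multiplicity of the
conormal variety of $C_x$ in its characteristic cycle. The modules
$\Gamma(\LC_y)$ are the simple highest weight modules with trivial
infinitesimal character. A module $L$ generated by a highest weight vector
$\psi$ has a \emph{characteristic variety} (or associated variety) $V(L)$,
the common zero set of the symbols of those elements of the enveloping algebra
which kill $\psi$. Borho--Brylinski \cite{BoBr} and Joseph \cite{Joseph} asked:

\begin{question}\label{q}
Is $V(\Gamma(\LC_y))$ always irreducible? Equivalently, does $m_{x,y}$ vanish
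for distinct elements $x,y$ of a two-sided Kazhdan--Lusztig cell?
\end{question}

Williamson \cite{Wil} discovered that the answer is no. We reprove his result
in the following form. (Permutations are written as strings, with $a,b,c$
standing for $10,11,12$.)

\begin{thm}\label{main}~
\begin{enumerate}
\item[i)] There is a simple highest weight $\fsl_{12}(\CM)$-module with trivial
infinitesimal character and reducible characteristic variety. One component
is the nilradical of the parabolic subalgebra with block sizes $(2,4,4,2)$.
\item[ii)] The permutations $x=438721a965cb$ and $y=4387a2c691b5$ lie in the
same right cell and satisfy $m_{x,y}\ne0$. In \textup{(i)} one may take
$\Gamma(\LC_{y^{-1}})$.
\end{enumerate}
\end{thm}

Here is the idea. A scalar parabolic Verma module is the space of polynomials
on a nilradical $\fn$, and the Lie algebra acts on it by differential
operators. These operators also act on algebraic functions. A highest weight
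module made of such functions has $\fn$ as a component of its characteristic
variety. If the functions are branched, then the Levi subalgebra can fail to
act locally finitely, and this forces a second component. So we need one
branched highest weight vector of integral weight, and we write one down.

\subsection{Structure of the paper}
In \S\ref{sec:criterion} we turn this idea into a criterion for reducibility.
In \S\ref{sec:vector} we give the vector and deduce (i), which settles
Question \ref{q}. Apart from basic properties of highest weight modules and
their varieties, these two sections quote only the translation principle. In
\S\ref{sec:identify} we use standard facts about the Robinson--Schensted
correspondence to recognise our example as Williamson's, which gives (ii).

\subsection{Comments on the literature}
Williamson obtains (ii) by computing the equations of a slice to a Schubert
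variety and identifying it with a singularity whose characteristic cycle is
reducible by a theorem of Kashiwara and Saito \cite{KS}. Lanini and McNamara
\cite{LM} replace the computation by a pattern embedding, and also rely on
\cite{KS}. Braden \cite{Braden} proves the theorem of \cite{KS} by means of
vanishing cycles and Morse local systems. Barchini, Somberg and Trapa
\cite{BST} reach Williamson's example by applying Braden's criterion to a slice
for $U(4,4)$. Each of these routes needs the equations of a singularity, a
microlocal theorem about it, and localization to return to modules. Our proof
of (i) needs none of the three, and localization enters (ii) only because the
statement concerns $D$-modules. In particular we neither use nor reprove the
description of the slice.

The block sizes $(2,4,4,2)$ were read off from Williamson's permutation $x$.
The square root was suggested by the monodromy in Braden's argument, in which
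the dual variety of the singularity is a discriminant. Treating singular
vectors in Verma modules as polynomial solutions of differential equations is
the F-method of \cite{KOSS}, and Lemma \ref{lem:weyl} is well known in that
setting (see also \cite{KrSo}). The growth estimate in Proposition
\ref{prop:criterion} is Bernstein's \cite{Ber}. The function $D^{-1/2}$ of
\S\ref{sec:disc} comes from Schubert's problem of the two lines meeting four
given lines, and is known in physics as the leading singularity of the
four-mass box integral (see \cite{Hodges}).

\section{Verma modules and square roots}\label{sec:criterion}

\subsection{Notation}
It is convenient to work with $\fg=\fgl_n(\CM)$; restriction to $\fsl_n(\CM)$
changes neither simplicity nor characteristic varieties. We write $E_{ij}$ for
the matrix units, $U_k(\fg)$ for the usual filtration of $U(\fg)$, and $L(\mu)$
for the simple module of highest weight $\mu$. We identify $\fg^*$ with $\fg$
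by the trace form, so that $E_{ji}$ becomes the coordinate function $\xi_{ij}$.
Recall that $\dim V(U(\fg)\psi)$ is the degree of growth of
$\dim U_k(\fg)\psi$.

Let $\fp=\fl\oplus\fn$ be a parabolic subalgebra of block upper triangular
matrices, $\fn^-$ the transpose of $\fn$, and $d=\dim\fn$. Fix a character
$\chi$ of $\fp$ and let $M=U(\fg)\otimes_{U(\fp)}\CM_\chi$, with generator $v$.
List the matrix units $f_1,\dots,f_d$ of $\fn^-$ one block after another, and
let $\xi_1,\dots,\xi_d$ be the corresponding coordinates on $\fn$. We identify
\[
M=\CM[\fn]\qquad\text{via}\qquad
f_1^{k_1}\cdots f_d^{k_d}v\mapsto \xi_1^{k_1}\cdots\xi_d^{k_d}.
\]
Each block of $\fn^-$ is abelian and normalised by $\fl$. Hence
\begin{equation}\label{eq:levi}
(eF)(\xi)=\chi(e)F(\xi)+\frac{d}{ds}\Big|_{s=0}F\big(\exp(-se)\,\xi\exp(se)\big)
\qquad\text{for } e\in\fl .
\end{equation}

\begin{lem}\label{lem:weyl}
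Every $e\in\fg$ acts on $\CM[\fn]$ by a differential operator with polynomial
coefficients. This operator is multiplication by the linear function
$e|_\fn$ plus terms which do not raise degree.
\end{lem}

\begin{proof}
Put $g(t)=\exp(t_1f_1)\cdots\exp(t_df_d)$. The $t_k$ are polynomial coordinates
on the unipotent group $\exp\fn^-$, so its left invariant vector fields have
polynomial coefficients. Splitting $g(t)^{-1}e\,g(t)$ into its components in
$\fn^-$ and $\fp$ therefore gives an identity of formal power series
\[
e\,g(t)v=\Big(p_0(t)+\sum_k p_k(t)\frac{\pa}{\pa t_k}\Big)g(t)v,
\]
where the $p_k$ are polynomials and $\sum p_k(0)f_k$ is the component of $e$ in
$\fn^-$. Now $g(t)v=\exp(\sum t_k\xi_k)$. Comparing coefficients in $t$ shows
that $e$ acts as $p_0(\pa/\pa\xi)+\sum\xi_k\,p_k(\pa/\pa\xi)$.
\end{proof}

\subsection{A criterion for reducibility}
The Weyl algebra of $\fn$ acts faithfully on $\CM[\fn]$, so the lemma gives a
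homomorphism from $U(\fg)$ to the Weyl algebra. Hence, for any non-zero
homogeneous $\Delta\in\CM[\fn]$, the space
\[
N=\CM[\fn][\Delta^{-1}]\cdot\Delta^{1/2}
\]
is a $\fg$-module with the same infinitesimal character as $M$.

\begin{prop}\label{prop:criterion}
Suppose that for some $f=E_{i+1,i}\in\fl$ and some $\xi^0\in\fn$ we have
\begin{equation}\label{eq:branch}
\Delta(\xi^0)=0\quad\text{and}\quad(f\Delta)(\xi^0)\neq0 .
\end{equation}
Let $L\subset N$ be generated by a highest weight vector $\psi\ne0$. Then
$V(L)$ is reducible, and $\fn$ is one of its components.
\end{prop}

\begin{proof}
\emph{Step 1: $\fn\subset V(L)$.} The space $N$ is graded by degree of
homogeneity. Let $u\in U_k(\fg)$ have symbol $\sigma\in S^k\fg$. By Lemma
\ref{lem:weyl}, $u$ acts as multiplication by $\sigma|_\fn$ plus terms raising
degree by less than $k$. If $u\psi=0$, then $\sigma|_\fn$ kills the top
homogeneous component of $\psi$, and so $\sigma|_\fn=0$.

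\emph{Step 2: $\dim V(L)\le d$.} There are integers $c,c'$ such that, for all
$k\geq1$,
\[
U_k(\fg)\psi\subset\{p\,\Delta^{1/2-ck}\mid p\in\CM[\fn],\ \deg p\le c'k\}.
\]
The right hand side has dimension $O(k^d)$. Thus $\fn$ is a component of $V(L)$.

\emph{Step 3: $V(L)\ne\fn$.} By \eqref{eq:levi}, $f$ acts as a vector field.
Any non-zero element of $N$ can be written $p\Delta^r$, where
$r\in\frac12+\ZM$ and $p$ is an element of the local ring at $\xi^0$ not
divisible by $\Delta$. In this ring $r\cdot f\Delta$ is a unit, so
\[
f(p\Delta^r)=(r\,p\cdot f\Delta+\Delta\cdot fp)\,\Delta^{r-1}\ne0 .
\]
Hence $f$ is injective on $N$. Suppose that $V(L)=\fn$. The linear function $f$
vanishes on $\fn$, so the Nullstellensatz gives $f^k\psi\in U_{k-1}(\fg)\psi$
for some $k$. But $U_{k-1}(\fg)\psi$ is spanned by products of fewer than $k$
negative root vectors applied to $\psi$, and $k$ times a simple root is not a
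sum of fewer than $k$ positive roots. So $f^k\psi=0$, a contradiction.
\end{proof}

\section{A branched highest weight vector}\label{sec:vector}

\subsection{The discriminant}\label{sec:disc}
Let $Z$ be a $4\times4$ matrix, divided into $2\times2$ blocks. Let $Z_t$ be
obtained by multiplying the lower right block by $t$, and set
\[
\det Z_t=q(t)=q_2t^2+q_1t+q_0,\qquad D(Z)=q_1^2-4q_0q_2 .
\]
Clearly $D$ is invariant under transposition, and
\begin{equation}\label{eq:semi}
D(gZg')=(\det g\det g')^2D(Z)\qquad\text{for block diagonal } g,g'.
\end{equation}
Exchanging the two block rows, or the two block columns, replaces $q(t)$ by
$t^2q(1/t)$ and so preserves $D$. We will need one value:
\begin{equation}\label{eq:example}
Z=\begin{pmatrix}1&0&1&0\\0&1&0&1\\0&-s&1&-s\\1&0&0&1\end{pmatrix}
\quad\text{has}\quad q(t)=t^2-st+s,\quad D(Z)=s^2-4s .
\end{equation}
Write $\pa_{ij}=\pa/\pa Z_{ij}$ and define
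\[
\Box_{ij}=4\pa_{ij}+\sum_{k,l}Z_{kl}\,\pa_{kj}\pa_{il}.
\]

\begin{lem}\label{lem:box}
The function $\Phi=D^{-1/2}$ satisfies $\Box_{ij}\Phi=0$ for all $i,j$.
\end{lem}

\begin{proof}
Exchanging block rows and columns, we may assume that $i,j\le2$. For generic
$Z$, the residue of $dt/\det Z_t$ at a root of $q$ is $\pm\Phi(Z)$.
Differentiating under the contour integral, we see that it is enough to show
that $\Box_{ij}(1/\det Z_t)$ is the $t$-derivative of a rational function.

Let $F=1/\det$ and $H=\pa_{ij}F$, so that $H$ is homogeneous of degree $-5$.
With $W=Z^{-1}$ we have
\[
\pa_{kj}\pa_{il}F=(W_{jk}W_{li}+W_{ji}W_{lk})F=\pa_{kl}H .
\]
None of the positions $(i,j)$, $(k,j)$, $(i,l)$ lies in the lower right block,
so the chain rule produces no factors of $t$. Using
$Z=Z_t+(1-t)\,dZ_t/dt$ and Euler's identity we find
\begin{align*}
\Box_{ij}\big(F(Z_t)\big)&=4H(Z_t)+\sum_{k,l}Z_{kl}\,(\pa_{kl}H)(Z_t)\\
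&=4H(Z_t)-5H(Z_t)+(1-t)\frac{d}{dt}H(Z_t)
=\frac{d}{dt}\big((1-t)H(Z_t)\big).\qedhere
\end{align*}
\end{proof}

Now consider $\Psi=\Phi(RAS)$ as a function of three $4\times4$ matrices. We
have $\pa\Psi/\pa A_{kj}=\sum_{r,s}R_{rk}S_{js}\,\pa_{rs}\Phi$, where
derivatives of $\Phi$ are evaluated at $RAS$. Differentiating once more and
applying the lemma gives
\begin{align}
4\frac{\pa\Psi}{\pa A_{ij}}+\sum_{k,l}A_{kl}\frac{\pa^2\Psi}{\pa A_{kj}\pa A_{il}}
&=\sum_{r,s}R_{ri}S_{js}\,\Box_{rs}\Phi=0,\label{eq:AA}\\
\sum_k\frac{\pa^2\Psi}{\pa R_{rk}\pa A_{kj}}&=\sum_sS_{js}\,\Box_{rs}\Phi=0,\label{eq:RA}\\
\sum_l\frac{\pa^2\Psi}{\pa A_{il}\pa S_{ls}}&=\sum_rR_{ri}\,\Box_{rs}\Phi=0.\label{eq:AS}
\end{align}

\subsection{Realisation in $\fgl_{12}$}
From now on $n=12$ and $\fp$ has block sizes $(2,4,4,2)$, so $d=52$. Let
$I_1,\dots,I_4$ be the corresponding intervals of indices, and let
$\chi(E_{ii})$ equal $-5,-2,2,5$ on these intervals respectively. Write
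$\xi\in\fn$ as
\[
\xi=\begin{pmatrix}0&A_1&*&*\\0&0&A_2&*\\0&0&0&A_3\\0&0&0&0\end{pmatrix}.
\]
In the list $f_1,\dots,f_d$ we put the block corresponding to $A_2$ before
those corresponding to $A_1$ and $A_3$. Complete $A_1$ and $A_3$ to
$4\times4$ matrices
\[
R=\begin{pmatrix}A_1\\ \begin{matrix}0&1_2\end{matrix}\end{pmatrix},\qquad
S=\begin{pmatrix}\begin{matrix}1_2\\0\end{matrix}&A_3\end{pmatrix},
\]
and define
\[
\Delta(\xi)=D(RA_2S),\qquad \varphi=\Delta^{-1/2}\in N .
\]
By \eqref{eq:semi}, $\Delta$ is homogeneous of degrees $4,8,4$ in
$A_1,A_2,A_3$.

Condition \eqref{eq:branch} holds for $f=E_{54}$. Indeed, choose $\xi^0$ so that
$R=S=1$ and $A_2$ is the matrix \eqref{eq:example} with $s=0$. Passing to
$\exp(-sf)\,\xi^0\exp(sf)$ leaves $R$ and $S$ unchanged and subtracts $s$ times
the second row of $A_2$ from the third. So $\Delta$ takes the value $s^2-4s$
there.

\begin{prop}\label{prop:hw}
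The function $\varphi$ is a highest weight vector of weight
\[
\lambda=(-4,-4,-2,-2,-1,-1,1,1,2,2,4,4).
\]
\end{prop}

\begin{proof}
Let $h$ be an upper triangular element of the Levi subgroup, with $2\times2$
diagonal blocks $h_1,\dots,h_6$. Replacing $\xi$ by $h^{-1}\xi h$ replaces
$Z=RA_2S$ by
\[
\operatorname{diag}(h_1,h_3)^{-1}\,Z\,\operatorname{diag}(h_4,h_6).
\]
By \eqref{eq:levi} and \eqref{eq:semi}, $\varphi$ is killed by the positive
root vectors of $\fl$ and has weight
$\chi+(1,1,0,0,1,1,-1,-1,0,0,-1,-1)=\lambda$.

It remains to show that $E_{ij}\varphi=0$ for $i\in I_r$, $j\in I_{r+1}$ and
$r=1,2,3$. Below, $k$ runs over $I_r$, $l$ runs over $I_{r+1}$, and $\pa_{kl}$
means $\pa/\pa\xi_{kl}$. Let $F$ be a polynomial in the commuting elements
$\xi_{kl}=E_{lk}$ and let $w\in M$ be killed by $E_{ij}$. Moving $E_{ij}$ to
the right by means of $[E_{ij},E_{lk}]=\delta_{jl}E_{ik}-\delta_{ik}E_{lj}$
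gives
\begin{equation}\label{eq:commute}
E_{ij}Fw=-\sum_{k,l}\xi_{kl}(\pa_{kj}\pa_{il}F)w
+\sum_k(\pa_{kj}F)E_{ik}w-\sum_l(\pa_{il}F)E_{lj}w .
\end{equation}
Moreover $E_{ij}$ commutes with the two blocks of $\fn^-$ corresponding to
$A_{r'}$, $r'\ne r$, and the blocks corresponding to $A_1$ and $A_3$ commute
with each other. This lets us compute $E_{ij}$ on polynomials in $A_1,A_2,A_3$.
The resulting formulas apply to $\varphi$, because differential operators which
agree on all polynomials in some of the variables agree on all functions of
those variables.

For $r=1$ and $r=3$ we take $w=v$ in \eqref{eq:commute} and obtain
\[
E_{ij}=-\sum_{k,l}\xi_{kl}\pa_{kj}\pa_{il}-3\pa_{ij}=
\begin{cases}
-\sum_k\pa_{kj}\circ\big(\sum_l\xi_{kl}\pa_{il}+\delta_{ik}\big)&\text{if } r=1,\\[3pt]
-\sum_l\pa_{il}\circ\big(\sum_k\xi_{kl}\pa_{kj}+\delta_{jl}\big)&\text{if } r=3,
\end{cases}
\]
as $|I_1|=|I_4|=2$. By \eqref{eq:semi}, the substitutions $A_1\mapsto gA_1$ and
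$A_3\mapsto A_3g$, for $g\in GL_2(\CM)$ near $1$, each multiply $\varphi$ by
$(\det g)^{-1}$. This says exactly that the operators in parentheses kill
$\varphi$.

For $r=2$ we take $w$ to be a polynomial in $A_1$ and $A_3$. Then
\eqref{eq:commute} and \eqref{eq:levi} give
\[
E_{ij}=-\Big(4\pa_{ij}+\sum_{k,l}\xi_{kl}\pa_{kj}\pa_{il}\Big)
+\sum_{a\in I_1}\xi_{ai}\Big(\sum_k\pa_{ak}\pa_{kj}\Big)
+\sum_{b\in I_4}\xi_{jb}\Big(\sum_l\pa_{il}\pa_{lb}\Big).
\]
The three operators in parentheses kill $\varphi$ by \eqref{eq:AA},
\eqref{eq:RA} and \eqref{eq:AS}.
\end{proof}

Put $\rho=(7,6,\dots,-4)$. For $z\in S_{12}$ let $L[z]$ be the simple module of
highest weight $(z_1,\dots,z_{12})-\rho$. Its restriction to $\fsl_{12}(\CM)$
has trivial infinitesimal character.

\begin{proof}[Proof of Theorem \ref{main}(i)]
The highest weight module $U(\fg)\varphi$ has finite length, so it has a simple
submodule $L(\mu)$. The weight $\mu$ is integral because $\lambda$ is. By
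Proposition \ref{prop:criterion}, $V(L(\mu))$ is reducible and has $\fn$ as a
component.

Let $w\in S_{12}$ be obtained by numbering the entries of $\mu+\rho$ in
increasing order, equal entries from left to right. By the translation
principle \cite[2.10--2.11]{Jantzen}, $L(\mu)$ is a summand of $L[w]\otimes F$
for some finite dimensional module $F$. By adjunction $L[w]$ embeds in
$L(\mu)\otimes F^*$. Neither tensoring with a finite dimensional module nor
passing to a submodule enlarges the characteristic variety. Hence
$V(L[w])=V(L(\mu))$.
\end{proof}

\section{Identifying the example}\label{sec:identify}

\subsection{The highest weight}
We write $P$ and $Q$ for the Robinson--Schensted symbols of a sequence of
integers, with rows of $P$ weakly increasing. We use two standard facts. First,
if $\mu$ is an integral weight of $\fgl_n$ and $P(\mu+\rho)$ has columns of
lengths $c_1\ge c_2\ge\cdots$, then
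\begin{equation}\label{eq:gk}
\dim V(L(\mu))=\binom n2-\sum_j\binom{c_j}2 .
\end{equation}
This goes back to Joseph; see \cite{BX} for this form. Second, $c_1+\dots+c_k$
is the largest total length of $k$ disjoint strictly decreasing subsequences,
and the number of columns is the largest length of a weakly increasing
subsequence \cite{Greene}.

\begin{lem}
In the proof of Theorem \ref{main}\textup{(i)} we have $\mu=\lambda$.
\end{lem}

\begin{proof}
The sequence $\nu=\mu+\rho$ is a rearrangement of
\[
\chi+\rho=(2,1,3,2,1,0,3,2,1,0,2,1).
\]
So the shape of $P(\nu)$ dominates $(4,4,2,2)$. The sum in \eqref{eq:gk} equals
$14=66-52$ for this partition and is smaller for any partition strictly
dominating it. Hence the shape is $(4,4,2,2)$. Thus $\nu$ contains two disjoint
subsequences $3,2,1,0$, and no weakly increasing subsequence of length $5$.

For odd $k$ we have $E_{k+1,k}\varphi=0$, since the first paragraph of the
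proof of Proposition \ref{prop:hw} allows arbitrary $h_1,\dots,h_6\in GL_2$. So
$E_{k+1,k}$ is locally nilpotent on $U(\fg)\varphi$, and $\nu_k>\nu_{k+1}$. On
the other hand $E_{54}$ is injective on $N$, by Step 3 of Proposition
\ref{prop:criterion}. So is $E_{98}$, which satisfies \eqref{eq:branch} because
$\Delta$ is invariant under reflection of $\xi$ in the antidiagonal. As $L(\mu)$
is simple, we get $\nu_4\le\nu_5$ and $\nu_8\le\nu_9$.

Cut $\nu$ into three consecutive quadruples. Under each corresponding copy of
$\fgl_4$, the highest weight vector of $L(\mu)$ generates a simple module. The
lower left $2\times2$ block of this $\fgl_4$ lies in $\fn^-$, so its enveloping
algebra acts without torsion, by Step 1. The variety of this simple module
therefore has dimension at least $4$. By \eqref{eq:gk}, no quadruple has a
strictly decreasing subsequence of length $3$. Hence
\[
\nu_k\le\nu_{k+2}\qquad\text{for }k=1,2,5,6,9,10 .
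\]

Each $3$ begins a subsequence $3,2,1,0$, so the last quadruple contains no $3$.
If the middle one contains a $3$, then $\nu_7=3$. The subsequence starting there
must continue with $\nu_8=2$ and have its $1,0$ in the last quadruple. As
$2=\nu_8\le\nu_9\le\nu_{11}$, this forces $(\nu_{10},\nu_{12})=(1,0)$, which is
impossible. Hence $\nu_1=\nu_3=3$, and symmetrically $\nu_{10}=\nu_{12}=0$. The
middle quadruple is then $2,1,2,1$. Finally $\nu_2\ne1$, as otherwise $\nu$
would contain the subsequence $1,2,2,2,2$. So $\nu_2=\nu_4=2$ and
\[
\nu=(3,2,3,2,2,1,2,1,1,0,1,0)=\lambda+\rho.\qedhere
\]
\end{proof}

\subsection{Williamson's permutations}
Beilinson--Bernstein localization gives $L[z]=\Gamma(\LC_{z^{-1}})$. The moment
map sends the conormal variety of $C_{z^{-1}}$ onto
\[
V_z=\overline{B\cdot\operatorname{span}\{E_{ij}\mid i<j,\ z_i<z_j\}}.
\]
Pulling back to $G$ and inverting shows that $m_{z^{-1},y^{-1}}=m_{z,y}$. We
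recall three general facts, valid for all permutations:
\begin{enumerate}
\item $V(L[y])$ is the union of the $V_z$ with $m_{z,y}\ne0$
\cite[Corollary 1.5]{BoBr};
\item $V_z=V_{z'}$ if and only if $Q(z)=Q(z')$ \cite{Steinberg};
\item $V(L[z])$ depends only on $Q(z)$ \cite[\S6]{Joseph}, \cite[\S6]{BoBr}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By the lemma, the module found in (i) is $L[w]$ with $w=b7c893a45162$. Also
$\fn=V_u$ for $u=216543a987cb$. Row insertion gives
\[
Q(w)=Q(y)=\begin{matrix}1&3&5&7\\2&4&9&b\\6&8\\a&c\end{matrix}
\qquad\text{and}\qquad
Q(u)=Q(x)=\begin{matrix}1&3&7&b\\2&4&8&c\\5&9\\6&a\end{matrix}\;.
\]
By (3), $V(L[y])=V(L[w])$ is reducible and has $\fn$ as a component. By (1) and
(2) there is a $z$ with $m_{z,y}\ne0$ and $Q(z)=Q(x)$.

For $i\in\{1,2,3,5,6,7,9,11\}$ the letter $i+1$ precedes $i$ in both $x$ and
$y$. For a permutation $y$, this property is equivalent to the stability of
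$\overline{C_y}$ under the $i$-th minimal parabolic subgroup. That connected
group then preserves each component of the characteristic variety of $\LC_y$,
and hence preserves $\overline{C_z}$. So $z$ has the same property. It follows
that, for these $i$, the entry $i+1$ lies in a lower row than $i$ in each of
$P(x)$, $P(y)$ and $P(z)$. Only one standard tableau of shape $(4,4,2,2)$
satisfies this condition: its columns are $1234$, $5678$, $9a$, $bc$. Hence
$z=x$, so $m_{x,y}\neq0$. Also $P(x)=P(y)$, which means that $x$ and $y$ lie in
the same right cell.
\end{proof}

\end{document}
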